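\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{$3$-Parabolic Arrangements and van Kampen's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $W$ be a finite real reflection group. Barcelo, Severs and White (2009) proved that the fundamental group of the complement of the $3$-parabolic arrangement of $W$ is the kernel of the natural map from a right-angled Coxeter group $W'$ onto $W$. This extended work of Khovanov (1996). We obtain their theorem from one application of van Kampen's theorem, in which the pieces have the commutative standard parabolic subgroups of $W$ as fundamental groups. The proof needs no cell model of the complement and no manipulation of loops or words.
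\end{abstract}

\maketitle

\section{Introduction}

The \emph{complement} $\mathcal{M}(\mathscr{A})$ of a finite collection $\mathscr{A}$ of linear subspaces is the set of points that lie on none of them. When the subspaces have real codimension two, a natural first task is to describe the fundamental group of this set.

Two examples guide the subject. The first is the complexified arrangement of reflecting hyperplanes of a finite real reflection group $W$. Brieskorn \cite{brieskorn} identified its fundamental group with the pure Artin group. To form this group, one deletes the relations $s^2=1$ from the Coxeter presentation and takes the kernel of the resulting map onto $W$. The second is the real $3$-equal arrangement, formed by the subspaces $x_i=x_j=x_k$. Khovanov \cite{khovanov} found that its fundamental group arises from the symmetric group in the same manner, except that the deleted relations are the braid relations of length three.

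Barcelo, Severs and White \cite{bsw} attached to every $W$ a \emph{$3$-parabolic arrangement} $\mathscr{W}_{n,3}$, which in type $A$ is the $3$-equal arrangement. Write $S$ for the set of simple reflections and $m(s,t)$ for the order of $st$. Put
\[
W'=\langle\, S \mid s^2=1 \text{ for all } s,\quad st=ts \text{ whenever } m(s,t)=2 \,\rangle ,
\]
and let $\varphi'\colon W'\to W$ be the surjection that is the identity on $S$. Our purpose is to give a short proof of their main theorem.

\begin{theorem*}[Theorem \ref{main}]
For every finite real reflection group $W$, the group $\pi_1(\mathcal{M}(\mathscr{W}_{n,3}))$ is isomorphic to $\ker\varphi'$.
\end{theorem*}

The proof in \cite{bsw} has three stages. A result of Bj\"orner and Ziegler \cite{bz} replaces the complement by a cell complex dual to part of the Coxeter complex. The fundamental group of this complex is then identified with a discrete homotopy group in the sense of \cite{bklw}. Finally, discrete homotopies are broken into elementary moves and compared with the moves that solve the word problem in $W'$. Severs and White \cite{sw} later described the cell complex in all dimensions, as a subcomplex of the $W$-permutahedron. One can shorten the last two stages by reading its $2$-skeleton as a quotient of a Cayley complex, but this still requires the cell model and the homotopy equivalence.

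We avoid all three stages by computing $W'$ instead of its subgroup. We make the action of $W$ on the complement free and pass to the quotient. The quotient has an open cover with one member for each set $I$ of pairwise commuting simple reflections, and that member has fundamental group $\langle I\rangle$. Van Kampen's theorem then returns the presentation of $W'$ displayed above. Apart from that theorem and the lifting properties of covering spaces, the only substantial input is that a closed chamber is a fundamental domain for $W$.

The tools are classical, and the contribution here is the short argument that they give for this theorem. The quotient is a Borel construction, and its fundamental group is the orbifold fundamental group of the complement modulo $W$. Computing such groups by van Kampen's theorem is standard; see \cite{davis} for reflection orbifolds, and \cite[Chapter II.12]{bh} for the general principle of assembling a group from the stabilizers along a strict fundamental domain. The closest precedent for our method is in toric topology, where the Borel construction of $(\mathbb{Z}/2)^m$ acting on a real moment-angle complex has a right-angled Coxeter group as its fundamental group; see \cite{dj} and \cite[Corollary 3.4]{pv}. We use none of these results in the proof.

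In Section 2 we define the arrangement and cover its complement by open sets. In Section 3 we recall the Borel construction and apply it to these sets. In Section 4 we prove the theorem. Section 5, on which the proof does not depend, treats other invariant arrangements and recovers the comparison with discrete homotopy theory. Section 6 contains closing remarks. Statement numbers from \cite{bsw} refer to the arXiv version.

\section{The $\mathscr{W}_{n,k}$-arrangement and its complement}

Let $W$ be a finite reflection group of rank $n$ acting on $\mathbb{R}^n$, not necessarily irreducible. The simple roots $\alpha_s$, $s\in S$, form a basis of $\mathbb{R}^n$. For $I\subseteq S$ put $W_I=\langle I\rangle$. A conjugate of $W_I$ is a \emph{parabolic subgroup} of \emph{rank} $|I|$, and it is \emph{irreducible} if $I$ is connected in the Coxeter diagram. We write $\Fix(G)$ for the subspace fixed by a subgroup $G$.

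\begin{definition}[\cite{bsw}]
The \emph{$k$-parabolic arrangement} $\mathscr{W}_{n,k}$ consists of the subspaces $\Fix(G)$, where $G$ runs over the irreducible parabolic subgroups of rank $k-1$.
\end{definition}

Until Section 5 we take $k=3$ and write $M=\mathcal{M}(\mathscr{W}_{n,3})$. The subgroups in the definition are then the conjugates of the nonabelian groups $\langle s,t\rangle$, where $s,t\in S$ and $m(s,t)\geq 3$. In particular, $M$ is $W$-invariant.

Let $D=\{x : (x,\alpha_s)\geq 0 \text{ for all } s\in S\}$ be the closed fundamental chamber. For $x\in D$, let $S(x)=\{s\in S : (x,\alpha_s)=0\}$ be the set of simple reflections that fix $x$. We need the following standard fact.

\begin{proposition}[Theorem 1.12 in \cite{humphreys}]\label{chamber}
Every $W$-orbit meets $D$. If $x,y\in D$ and $wx=y$, then $x=y$ and $w\in W_{S(x)}$.
\end{proposition}

For $I\subseteq S$ define
\[
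D_I=\{x\in D : S(x)\subseteq I\},\qquad U_I=W_I\,D_I,\qquad M_I=W D_I .
\]
Thus a point belongs to $M_I$ exactly when its unique representative in $D$ belongs to $D_I$. Call $I$ \emph{commuting} if its elements commute pairwise.

\begin{lemma}\label{cover}
The sets $M_I$ are open, $M_I\cap M_J=M_{I\cap J}$, and $M$ is the union of the $M_I$ with $I$ commuting.
\end{lemma}

\begin{proof}
The complement of $M_I$ is the finite union of the closed sets $w(D\cap\alpha_s^{\perp})$ with $w\in W$ and $s\notin I$. The two equalities concern invariant sets, so we may check them on $D$. There the first is clear. For the second, let $x\in D$. If $S(x)$ contains noncommuting elements $s,t$, then $x\in\Fix(\langle s,t\rangle)$, so $x\notin M$. Otherwise the stabilizer $W_{S(x)}$ of $x$ is abelian. Then $x$ is fixed by no nonabelian subgroup, so $x\in M$.
\end{proof}

\begin{lemma}\label{star}
The set $U_I$ is star-shaped. The path components of $M_I$ are the translates $wU_I$, and $wU_I=U_I$ if and only if $w\in W_I$.
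\end{lemma}

\begin{proof}
The set $D_I$ is convex. It contains the point $p$ with $(p,\alpha_s)=0$ for $s\in I$ and $(p,\alpha_s)=1$ for $s\notin I$. Since $W_I$ fixes $p$, the set $U_I$ is a union of convex sets containing $p$, and so it is star-shaped.

Suppose that $wU_I$ meets $U_I$, say $wux=vy$ with $u,v\in W_I$ and $x,y\in D_I$. By Proposition \ref{chamber}, $v^{-1}wu\in W_{S(x)}\subseteq W_I$, so $w\in W_I$. Hence the sets $wU_I$, one for each coset $wW_I$, partition $M_I$. They are finite in number and path-connected, and they are closed in $M_I$ because $U_I=M_I\cap W_ID$. Therefore they are the path components.
\end{proof}

\section{The Borel Construction}

Fix a simply connected manifold $E$ on which $W$ acts freely. For instance, take $E=SU(n+1)$, with $w$ acting as left multiplication by the block matrix $\operatorname{diag}(w,\det w)$. Fix also a point $x_0$ in the interior $D_\emptyset$ of $D$, a point $e\in E$, and put $z=(x_0,e)$.

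Let $N\subseteq\mathbb{R}^n$ be a $W$-invariant open set containing $x_0$. Its \emph{Borel construction} is the quotient by the diagonal action,
\[
B(N)=(N\times E)/W ,
\]
based at the image of $z$. The action is free and $W$ is finite, so $N\times E\to B(N)$ is a covering map. A based loop $\gamma$ lifts to a path from $z$ to $\mu(\gamma)z$, for a unique $\mu(\gamma)\in W$. This defines the usual monodromy homomorphism
\[
\mu\colon \pi_1(B(N))\longrightarrow W ,
\]
which is compatible with inclusions $N\subseteq N'$. Its kernel consists of the classes whose lifts are closed, and its image records which points $wz$ can be reached from $z$. Since $E$ is simply connected, this gives
\begin{equation}\label{mono}
\ker\mu\cong\pi_1(N,x_0),\qquad
\operatorname{im}\mu=\{w : \text{some path in } N \text{ joins } x_0 \text{ to } wx_0\}.
\end{equation}

\begin{proposition}\label{piece}
For every $I\subseteq S$, the space $B(M_I)$ is path-connected, and $\mu$ maps $\pi_1(B(M_I))$ isomorphically onto $W_I$.
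\end{proposition}

\begin{proof}
The space $B(M_I)$ is the image of the path-connected set $U_I\times E$. By Lemma \ref{star}, the path component of $x_0$ in $M_I$ is the contractible set $U_I$, and it contains $wx_0$ exactly when $w\in W_I$. Now apply \eqref{mono}.
\end{proof}

\section{Computing $\pi_1(\mathcal{M}(\mathscr{W}_{n,3}))$}

We use van Kampen's theorem in the following form \cite[Theorem 1.20]{hatcher}. Let a space $X$ be covered by open sets $X_i$ that contain the base point, and suppose that all intersections of at most three of them are path-connected. Then $\pi_1(X)$ is obtained from the free product of the groups $\pi_1(X_i)$ by identifying, for all $i$ and $j$, the two images of each element of $\pi_1(X_i\cap X_j)$.

\begin{theorem}[Theorem 4.1 in \cite{bsw}]\label{main}
$\pi_1(\mathcal{M}(\mathscr{W}_{n,3}))\cong\ker\varphi'$.
\end{theorem}

\begin{proof}
By Lemma \ref{cover}, the sets $B(M_I)$ with $I$ commuting form an open cover of $B(M)$, and $B(M_I)\cap B(M_J)=B(M_{I\cap J})$. So the cover is closed under intersection. By Proposition \ref{piece} its members are path-connected, and $\mu$ identifies the map $\pi_1(B(M_{I\cap J}))\to\pi_1(B(M_I))$ with the inclusion $W_{I\cap J}\subseteq W_I$.

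By van Kampen's theorem, $\pi_1(B(M))$ is therefore the free product of the groups $W_I$, for $I$ commuting, with all copies of each $s\in S$ identified. For commuting $I$ the roots $\alpha_s$, $s\in I$, are mutually orthogonal, so
\[
W_I=\langle\, I \mid s^2=1,\ st=ts \quad (s,t\in I)\,\rangle .
\]
Every $s$ lies in a commuting set, and distinct $s,t$ lie in a common one exactly when $m(s,t)=2$. Collecting generators and relations gives $\pi_1(B(M))=W'$. The map $\mu$ sends each generator $s$ to $s$, so $\mu=\varphi'$. By \eqref{mono}, $\pi_1(M,x_0)\cong\ker\varphi'$.
\end{proof}

The base point does not matter. Indeed, $\mu$ is onto, so \eqref{mono} joins $x_0$ to every $wx_0$ within $M$. Since $M$ is covered by path-connected sets $wU_I$ containing these points, it is path-connected.

\begin{example}[When $W$ is dihedral]
Let $S=\{s,t\}$ with $m(s,t)=m\geq 3$, so that $M$ is the punctured plane. The set $M_{\{s\}}$ consists of $m$ disjoint open sectors, each made of two adjacent chambers and the ray between them, and likewise for $M_{\{t\}}$. Their intersection is the union of the open chambers. The proof gives $\pi_1(B(M))=\mathbb{Z}/2*\mathbb{Z}/2$, and $\ker\varphi'$ is the infinite cyclic group generated by $(st)^m$.
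\end{example}

\section{Other invariant arrangements and discrete homotopy}

Only the choice of the sets $I$ depended on the arrangement, so the same proof gives more. Let $\mathscr{P}$ be a set of parabolic subgroups of rank at least two that is closed under conjugation. Let $W_{\mathscr{P}}$ be the Coxeter group obtained from $W$ by deleting the relation $(st)^{m(s,t)}=1$ whenever $\langle s,t\rangle\in\mathscr{P}$.

\begin{theorem}\label{general}
The complement of $\{\Fix(G):G\in\mathscr{P}\}$ has fundamental group $\ker(W_{\mathscr{P}}\to W)$. In particular, $\pi_1(\mathcal{M}(\mathscr{W}_{n,k}))$ is trivial for $k>3$.
\end{theorem}

\begin{proof}
Call $I$ \emph{admissible} if $W_I$ contains no member of $\mathscr{P}$. Singletons are admissible, and so are subsets of admissible sets. A point $x\in D$ lies in the complement exactly when $S(x)$ is admissible, so the complement is the union of the $M_I$ with $I$ admissible.

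A pair $\{s,t\}$ is admissible if and only if $\langle s,t\rangle\notin\mathscr{P}$. To see this, suppose that $\langle s,t\rangle$ contains some $G\in\mathscr{P}$. Then $\Fix(G)$ contains $\Fix(\langle s,t\rangle)$ and has codimension at least two, so these subspaces coincide. By Proposition \ref{chamber}, $G$ is the stabilizer of a point. That point lies in $\Fix(G)$ and so is fixed by $s$ and $t$, whence $G=\langle s,t\rangle$.

Each $W_I$ is presented by the Coxeter relations on $I$ \cite[Sections 1.9 and 1.10]{humphreys}. The proof of Theorem \ref{main}, with admissible sets in place of commuting ones, now gives $W_{\mathscr{P}}$ in place of $W'$. For $\mathscr{W}_{n,k}$ with $k>3$ no relation is deleted, so $W_{\mathscr{P}}=W$.
\end{proof}

We next recover the discrete form of these results. For $3\leq k\leq n+1$, let $\Gamma_k$ be the graph on $W$ in which distinct $u,v$ are adjacent when $u^{-1}v\in W_I$ for some $I$ with $|I|\leq k-2$. Equivalently, the corresponding maximal simplices of the Coxeter complex $\mathscr{C}(W)$ have at least $n-k+2$ common vertices. Let $Y_k$ be obtained by attaching a $2$-cell along each $3$-cycle and $4$-cycle of $\Gamma_k$. By \cite[Proposition 5.12]{bklw}, the discrete fundamental group $A_1^{n-k+1}(\mathscr{C}(W))$ is isomorphic to $\pi_1(Y_k)$.

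\begin{corollary}[Theorem 3.4 in \cite{bsw}]\label{discrete}
For $3\leq k\leq n+1$ we have $\pi_1(\mathcal{M}(\mathscr{W}_{n,k}))\cong A_1^{n-k+1}(\mathscr{C}(W))$.
\end{corollary}

\begin{proof}
The graph $\Gamma_3$ is the Cayley graph of $W$. Reading labels along closed walks identifies $\pi_1(\Gamma_3)$ with the kernel $K$ of the map from $F=\langle S\mid s^2=1\rangle$ to $W$. Determinants show that $\Gamma_3$ has no $3$-cycles. No simple reflection is a product of the others, since the others fix a point that it moves. So each label on a $4$-cycle occurs at least twice, and the cycle reads $stst$ with $m(s,t)=2$. Conversely, each such word labels a $4$-cycle at every vertex. Hence $\pi_1(Y_3)$ is the quotient of $K$ by the normal closure of these words in $F$, which is $\ker\varphi'$.

For $k>3$ we condense the argument of \cite[Section 5]{bsw}. A coset $wW_I$ with $|I|\leq k-2$ spans a complete subgraph of $\Gamma_k$, so every loop in that subgraph is null-homotopic in $Y_k$. Each edge of $\Gamma_k$ is thus homotopic, relative to its ends, to a walk in $\Gamma_3$, and $K\to\pi_1(Y_k)$ is onto. The group $K$ is generated by the $F$-conjugates of the words $(st)^{m(s,t)}$. Each of these words traces a loop within a coset of $\langle s,t\rangle$, so $\pi_1(Y_k)$ is trivial. The corollary follows from Theorems \ref{main} and \ref{general}.
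\end{proof}

\section{Conclusion and Open Problems}

When all members of $\mathscr{P}$ have rank two, Theorem \ref{general} is the description of the fundamental group proposed in \cite[Conjecture 6.1]{bsw}. Davis, Januszkiewicz and Scott \cite[Theorem 0.1.9]{djs} proved that these complements have trivial higher homotopy groups, so they are $K(\pi,1)$ spaces with $\pi=\ker(W_{\mathscr{P}}\to W)$.

Corollary \ref{discrete} does not extend to all degrees. Yamagata \cite{yamagata} has given a computer-assisted counterexample in degree two, with $W$ of type $A_5$ and $k=4$. It would be interesting to know for which $W$ and $k$ the higher classical and discrete homotopy groups do agree.

\end{document}
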